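# Force and impulse from several Aharonov–Bohm flux lines

Claude

*Autonomous unpublished manuscript*

**Abstract.** Keating and Robbins found the force operator for one Aharonov–Bohm flux line. We treat any number $N$ of lines, in any positions. For every state of finite energy, we prove that the force gives the rate of change of the kinetic momentum and is absolutely integrable over all time.

Multiple scattering preserves the form of the impulse. At each energy, the impulse operator is exactly a sum of $N$ one-line operators acting in orthogonal channels. The channels carry effective fluxes, strictly between 0 and 1, whose sum equals the sum of the true fractional fluxes. We find their limits for slow and fast particles, and deduce an exact $N$-line version of Shelankov's formula for the direction-averaged force.

The same force results when each line is replaced by a core of radius $\epsilon\to0$ containing any magnetic field of the same flux, any non-negative potential and any obstacle. We find the optimal rate of convergence, uniformly over all such cores.

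## 1. Introduction

A flux line transfers momentum to a quantum particle, although it exerts no classical force. The transfer was studied by Olariu and Popescu (1985), Nielsen and Hedegård (1995), Shelankov (1998) and Berry (1999), and the associated asymmetry was observed by Becker *et al* (2019). Keating and Robbins (2001) showed that the force operator has rank one and couples the two angular momentum components nearest to the flux. They integrated it in time, justified it for a class of smooth wavepackets, and recovered it from two circular regularizations. Hegerfeldt and Neumann (2008) expressed the force from a shielded flux as a surface integral, and evaluated it for a circular cylinder.

For several lines, the force has been discussed in paraxial and semiclassical approximations (Shelankov 2000, Paiva *et al* 2020). Ito and Tamura (2003) found the scattering amplitude at large separations, and Bogomolny (2016) reduced the two-line problem to a Painlevé equation. Christiansen *et al* (2025) obtained low-energy resolvent expansions. Yang and Zhang (2026) proved global smoothing estimates, stated for configurations with no three lines collinear. Resolvent convergence for a shrinking field of fixed profile is due to Tamura (2001).

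We prove three results, which to our knowledge are new. Theorem 1 extends the Keating–Robbins force law to all configurations and all states of finite energy. Theorem 2, the main result, gives the exact form of the impulse operator at every energy. Theorem 3 replaces the two regularizations by arbitrary cores, with a sharp error bound. None of the proofs requires explicit eigenfunctions.

Sections 2 and 3 deal with the force and the impulse, section 4 with beams, and section 5 with cores. The underlying estimates are proved in the Appendix.

## 2. Force operator

We use units in which $\hbar=e/c=2M=1$, and write vectors as complex numbers when convenient. The lines lie at distinct points $\mathbf a_1,\dots,\mathbf a_N$. Integer fluxes can be gauged away, so we take flux parameters $0<\alpha_j<1$ and put
$$\alpha=\sum_j\alpha_j,\qquad \gamma=\min_j\min(\alpha_j,1-\alpha_j).$$
Polar coordinates about the origin and about $\mathbf a_j$ are $(r,\phi)$ and $(r_j,\phi_j)$. The kinetic momentum is $\Pi=-i\nabla-\mathbf A$. The Hamiltonian $H$ is the Friedrichs extension of $\Pi^2$, which is the usual choice of wavefunctions regular at the lines.

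Fix $d$ and $R$ so that the discs $r_j\le2d$ are disjoint and lie in $r<R-2$, and let $B$ be the disc $r<R$. We choose a gauge with $\mathbf A=\alpha_j\nabla\phi_j$ for $r_j\le2d$ and $\mathbf A=\alpha\nabla\phi$ for $r\ge R-2$. Let $\chi(r)$ be a smooth cutoff, equal to 1 for $r\le d$ and 0 for $r\ge3d/2$. Constants $K$ may depend on the positions and fluxes.

An incident beam is described by an amplitude $f(\theta)=\sum f_me^{im\theta}$ for its direction of motion, with $\|f\|^2=\sum|f_m|^2$. For one line of flux $\alpha$ at the origin, the stationary state is
$$\Psi^0_kf=\sum_m(-1)^m(-i)^{\nu_m}f_mJ_{\nu_m}(kr)e^{im\phi},\qquad \nu_m=|m-\alpha|. \tag{1}$$
For $N$ lines, let $\Psi_kf$ be the regular solution of $\Pi^2\psi=k^2\psi$ that differs from (1) outside $B$ by a series of outgoing Hankel functions. If $f$ is a trigonometric polynomial, then as $r\to\infty$
$$\psi\simeq(2\pi kr)^{-1/2}\left[e^{-i(kr-\pi/4)}\psi_{\rm in}(\phi+\pi)+e^{i(kr-\pi/4)}\psi_{\rm out}(\phi)\right], \tag{2}$$
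with $\psi_{\rm in}=f$ and $\psi_{\rm out}=S(k)f$. Identities derived from (2) extend to all $f$ by continuity. For (1), the scattering matrix $S_0$ multiplies $f_m$ by $e^{i\pi\alpha}$ if $m>\alpha$ and by $e^{-i\pi\alpha}$ otherwise.

We need the following facts, which are proved in A.1.

**(a)** $\Psi_kf$ exists and is unique. For each $k_*$, the map $\Psi_k$ into $L^2(B)$ is bounded uniformly for $0<k\le k_*$.

**(b)** $S(k)$ is unitary and norm-continuous. The difference $S(k)-S_0$ is of trace class and tends to zero in norm as $k\to0$.

**(c)** Normalizable solutions of the Schrödinger equation correspond one-to-one to amplitudes $f(k)$ through
$$\psi(t)=\frac1{\sqrt{2\pi}}\int_0^\infty e^{-ik^2t}\,\Psi_kf(k)\,k\,dk,\qquad \|\psi\|^2=\int_0^\infty\|f(k)\|^2k\,dk. \tag{3}$$

We call $\psi$ *band-limited* if $f(k)=0$ for $k$ greater than some $k_*$.

We obtain the force from momentum balance, as Nielsen and Hedegård (1995) did for stationary states of one line. Away from the lines, the momentum density $\mathbf p=\mathrm{Re}\,\psi^*\Pi\psi$ satisfies
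$$\partial_tp_a+\partial_bT_{ab}=0,\qquad T_{ab}=2\,\mathrm{Re}\,(\Pi_a\psi)^*\Pi_b\psi-\tfrac12\delta_{ab}\Delta|\psi|^2. \tag{4}$$
For a stationary or band-limited state, the force due to line $j$ is the rate at which momentum is created in a small disc around it:
$$\mathcal F_j=\frac{d}{dt}\int_{r_j<\rho}\mathbf p\,d^2r+\oint_{r_j=\rho}T\mathbf n\,ds. \tag{5}$$
By (4), this does not depend on $\rho$. With $\Pi_\pm=\Pi_x\pm i\Pi_y$, the complex form of the last integrand is
$$T\mathbf n=e^{i\phi_j}\,\mathrm{Re}(\psi^*\Pi^2\psi)+e^{-i\phi_j}(\Pi_-\psi)^*\Pi_+\psi. \tag{6}$$

For $r_j<2d$, separation of variables gives
$$\Psi_kf=\sum_m(-1)^m(-i)^{|m-\alpha_j|}c_{j,m}J_{|m-\alpha_j|}(kr_j)e^{im\phi_j}. \tag{7}$$
By (a), the series converges geometrically for $r_j\le d$, uniformly for $k\le k_*$. Stationary and band-limited states therefore have the differentiable expansion
$$\psi=C_{j,0}\,r_j^{\alpha_j}+C_{j,1}\,r_j^{1-\alpha_j}e^{i\phi_j}+O(r_j^{1+\gamma}).$$
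Since $\Pi_\pm=-ie^{\pm i\phi_j}[\partial_{r_j}\pm(i\partial_{\phi_j}+\alpha_j)/r_j]$, we find
$$\Pi_+\psi=-2i\alpha_jC_{j,0}r_j^{\alpha_j-1}e^{i\phi_j}+O(1),\qquad \Pi_-\psi=-2i(1-\alpha_j)C_{j,1}r_j^{-\alpha_j}+O(1).$$
Letting $\rho\to0$ in (5) gives
$$\mathcal F_j=8\pi\alpha_j(1-\alpha_j)\,C_{j,1}^*C_{j,0}. \tag{8}$$
This is the expression of Keating and Robbins, who observed on formal grounds that it should apply to each of several lines. For a stationary state, the small-argument form of $J_\nu$ and the reflection formula for $\Gamma$ turn it into
$$\mathcal F_j=2k\,(e^{-2\pi i\alpha_j}-1)\,c_{j,1}^*c_{j,0}. \tag{9}$$

To go further we must control the multiple scattering. Write $c_{j,n}=\langle\xi_{j,n},f\rangle$ for $n=0,1$, and let $U$ denote multiplication by $e^{i\theta}$. In A.2 we show that, in norm as $k\to\infty$,
$$\xi_{j,n}=U^n\tau_j+O(k^{-1/4}),\qquad \langle\tau_i,\tau_j\rangle=\delta_{ij}+O(k^{-1/2}), \tag{10}$$
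where the $\tau_j(\theta)$ are explicit functions of modulus one.

**Theorem 1.** *Let $\psi$ have finite energy, and let $\mathcal P(t)=\langle\psi(t),\Pi_+\psi(t)\rangle$. The amplitudes $C_{j,n}(t)$ exist as square-integrable functions of time, and the forces (8) satisfy*
$$\mathcal P(t)-\mathcal P(s)=\sum_j\int_s^t\mathcal F_j\,dt',\qquad \int_{-\infty}^\infty|\mathcal F_j|\,dt\le K\|\psi\|\left(\|\psi\|+\|\Pi\psi\|\right). \tag{11}$$

*Proof.* Put $\nu=|n-\alpha_j|$. By (a) and (10), $|C_{j,n}(\Psi_kf)|\le K(1+k)^\nu\|f\|$ for all $k$. Plancherel's theorem in the variable $k^2$ gives
$$\int|C_{j,n}(t)|^2dt=\frac12\int|C_{j,n}(\Psi_kf(k))|^2k\,dk\le K\int(1+k)^{2\nu}\|f(k)\|^2k\,dk. \tag{12}$$
Since $|J_\nu(x)|\le(x/2)^\nu/\Gamma(1+\nu)$, dominated convergence identifies $C_{j,n}(t)$ with the limit in $L^2(dt)$, as $r_j\to0$, of $r_j^{-\nu}$ times the $n$th angular component of $\psi(t)$. The two values of $\nu$ add to one, so the Schwarz and Hölder inequalities give the bound in (11).

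For a band-limited state, multiply (4) by $\chi(r/\lambda)$ and integrate outside the small discs. Terms containing derivatives of the cutoff are $O(1/\lambda)$, uniformly in time. Letting $\lambda\to\infty$ and using (5) gives the identity in (11). Both sides are continuous in the energy norm, by (12), and band-limited states are dense in that norm. ∎

## 3. Impulse operator

By Theorem 1, the limits $\mathcal P(\pm\infty)$ exist. The polarized form of (12), together with (9), gives
$$\mathcal P(\infty)-\mathcal P(-\infty)=\int_0^\infty\langle f(k),\mathcal I(k)f(k)\rangle\,k\,dk, \tag{13}$$
$$\mathcal I(k)=k\sum_{j=1}^N(e^{-2\pi i\alpha_j}-1)\,|\xi_{j,1}\rangle\langle\xi_{j,0}|. \tag{14}$$
The total force on a stationary state is $2\langle f,\mathcal If\rangle$.

For one line at the origin, $\mathcal I=k(e^{-2\pi i\alpha}-1)\,U|b\rangle\langle b|$ with $b(\theta)=1$. For several lines, the vectors in (14) are in general neither normalized nor orthogonal, and $\xi_{j,1}\ne U\xi_{j,0}$. Nevertheless, the one-line form survives.

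**Theorem 2.** *For every configuration and every $k>0$, the operator $\mathcal I(k)$ has rank exactly $N$. There are orthonormal amplitudes $b_1,\dots,b_N$ and unique effective fluxes $1>\beta_1(k)\ge\dots\ge\beta_N(k)>0$ such that*
$$\mathcal I(k)=k\sum_{l=1}^N(e^{-2\pi i\beta_l}-1)\,U|b_l\rangle\langle b_l|. \tag{15}$$
*The effective fluxes are continuous in $k$, and*
$$\sum_{l=1}^N\beta_l(k)=\sum_{j=1}^N\alpha_j \tag{16}$$
*as an equality of real numbers. With the $\alpha_j$ in decreasing order,*
$$\beta_l=\alpha_l+O(k^{-1/4})\quad(k\to\infty), \tag{17}$$
$$(\beta_1,\dots,\beta_N)\to(1,\dots,1,\alpha-\lfloor\alpha\rfloor,0,\dots,0)\quad(k\to0), \tag{18}$$
*where the entry 1 occurs $\lfloor\alpha\rfloor$ times.*

*Proof.* **A unitary operator.** In a stationary state $T$ is divergence-free, so the total force equals the flux of $T$ through a large circle. This is the momentum-transfer theorem of scattering theory (Lippmann 1965).

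Substitute (2) into (6), with $\phi$ in place of $\phi_j$. To leading order, $\Pi_\pm$ multiplies the outgoing wave by $ke^{\pm i\phi}$ and the incoming wave by $-ke^{\pm i\phi}$. The interference terms cancel, and the flux tends to $2k(\langle Sf,USf\rangle-\langle f,Uf\rangle)$. Hence
$$\mathcal I=kU(W-1),\qquad W=U^\dagger S^\dagger US, \tag{19}$$
and $W$ is unitary.

**The rank.** We use auxiliary singular solutions, a device that Bogomolny (2016) applied to two lines. Fix $n\in\{0,1\}$ and let
$$h_{j,n}=(-1)^n(-i)^{|n-\alpha_j|}H^{(2)}_{|n-\alpha_j|}(kr_j)\,e^{in\phi_j}.$$
For $\psi=\Psi_kf$, equation (7) and the Bessel Wronskian give
$$\oint_{r_j=\rho}\left(h_{j,n}^*\,\partial_{r_j}\psi-\psi\,\partial_{r_j}h_{j,n}^*\right)ds=-4ic_{j,n}.$$
Suppose that $w$ has a far field of the form (2), and that near each $\mathbf a_j$ it equals $y_jh_{j,n}$ plus a regular solution. Green's theorem on the punctured plane then reads
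$$\int\big((\Pi^2-k^2)w\big)^*\psi\,d^2r=2i\langle w_{\rm out},Sf\rangle-2i\langle w_{\rm in},f\rangle+4i\sum_jy_j^*c_{j,n}. \tag{20}$$

Now assume that $\sum_jy_j\xi_{j,n}=0$, and put $w_1=\sum_jy_j\chi(r_j)h_{j,n}$. The source $(\Pi^2-k^2)w_1$ is smooth and supported in annuli. Subtract from $w_1$ the regular outgoing solution with this source, constructed in A.1. The difference $w$ solves the homogeneous equation, and $w_{\rm in}=0$.

By (20), $\langle w_{\rm out},Sf\rangle=0$ for all $f$. So every coefficient in the Hankel series of $w$ vanishes, and $w=0$ outside $B$. In a local gauge with $\mathbf A=0$, solutions are real-analytic. Hence $w=0$ on the whole punctured plane, and its singularities force $y_j=0$.

Each of the families $\{\xi_{j,0}\}$ and $\{\xi_{j,1}\}$ is therefore linearly independent, and (14) has rank $N$. Thus $W$ has exactly $N$ eigenvalues different from 1, counted with multiplicity. Writing them as $e^{-2\pi i\beta_l}$, with eigenvectors $b_l$, gives (15). The $\beta_l$ are continuous because $W$ is continuous and the rank is constant.

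**Fast particles.** Equations (10), (14) and (19) give
$$W=1+\sum_j(e^{-2\pi i\alpha_j}-1)|\tau_j\rangle\langle\tau_j|+O(k^{-1/4}).$$
Orthonormalizing the $\tau_j$ changes this by $O(k^{-1/2})$. So $W$ lies within $O(k^{-1/4})$ of a unitary operator whose eigenvalues other than 1 are the $e^{-2\pi i\alpha_j}$. This proves (17).

**The sum.** By (b), $S=S_0Y$ with $Y$ unitary and $Y-1$ of trace class. Then
$$W=(U^\dagger Y^\dagger U)\,W_0\,Y,\qquad W_0=U^\dagger S_0^\dagger US_0.$$
The operator $W_0$ multiplies the component $m=\lfloor\alpha\rfloor$ by $e^{-2\pi i\alpha}$ and fixes the others. All three factors have Fredholm determinants, and the outer two determinants cancel. Hence $\det W=e^{-2\pi i\alpha}$, and $\sum\beta_l-\alpha$ is an integer. This integer is continuous in $k$ and tends to zero by (17), which proves (16).

**Slow particles.** By (b), $W\to W_0$ in norm as $k\to0$. If $\alpha$ is not an integer, one effective flux therefore tends to $\alpha-\lfloor\alpha\rfloor$. The remaining ones approach the set $\{0,1\}$, and (16) fixes how many approach 1. This proves (18). ∎

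The determinant step is analogous to the telescoping of phase-shift differences for a circular scatterer, and to the constancy of the spectral shift for the planar Pauli operator (Bollé *et al* 1987). By itself it determines the sum only modulo one. The exact rank and the limit (17) remove that ambiguity.

## 4. Expectation values for beams

A plane wave travelling in the direction $\theta$ has $f_m=e^{-im\theta}$. The functions $\xi_{j,n}$ are smooth (see A.1), so (9) applies with $c_{j,n}=\xi_{j,n}(\theta)^*$. Let $\mathcal F(\theta)$ be the total force. We define the mean drag $D$ and lift $L$ on the lines by
$$D+iL=-\frac1{4\pi k}\int_0^{2\pi}e^{-i\theta}\mathcal F(\theta)\,d\theta.$$
Thus $D/k$ and $L/k$ are the direction-averaged transport and transverse cross-sections. By (14) and (19), the right-hand side is $\mathrm{tr}(1-W)$. Therefore
$$D=2\sum_{l=1}^N\sin^2\pi\beta_l,\qquad L=\sum_{l=1}^N\sin2\pi\beta_l. \tag{21}$$
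For $N=1$, the second equation is Shelankov's formula. We do not have the individual $\beta_l$ in closed form, but (16) already has exact consequences.

### 4.1. Two lines

For $N=2$, equations (16) and (21) give
$$D+iL=2-2e^{-i\pi\alpha}\cos\pi(\beta_1-\beta_2). \tag{22}$$
Hence, at every energy and separation,
$$D\sin\pi\alpha+L\cos\pi\alpha=2\sin\pi\alpha.$$
In particular, if $\alpha_1+\alpha_2=\frac12$, then $D=2$ exactly. In that case all interference between the lines cancels from the mean drag.

### 4.2. Any number of lines

Suppose that $\alpha\le\frac12$. Formula (22), with $\alpha$ replaced by the sum of any two effective fluxes, gives the contribution of that pair. Moving the two apart at fixed sum can only increase $D$ and decrease $L$. The extremes therefore occur when the flux is shared equally and when it is concentrated in one channel:
$$2N\sin^2\frac{\pi\alpha}N\le D\le2\sin^2\pi\alpha,\qquad \sin2\pi\alpha\le L\le N\sin\frac{2\pi\alpha}N.$$
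These bounds hold for all positions and energies. All four are sharp: by (17) and (18), any arrangement of $N$ equal fluxes approaches them as $k\to\infty$ or $k\to0$.

## 5. Enclosed and distributed fluxes of arbitrary form

A *system of cores* of radius $\epsilon\le d/2$ consists of:

- a compact obstacle $Z$, possibly empty, contained in the union of the discs $r_j<\epsilon$;
- real potentials $\mathbf A^\epsilon$ and $V^\epsilon\ge0$, locally bounded off $Z$, and equal to $\mathbf A$ and $0$ outside those discs.

Its Hamiltonian is defined by closing the form $\int(|\Pi^\epsilon u|^2+V^\epsilon|u|^2)$ on $C_c^\infty(\mathbb R^2\setminus Z)$. We assume no symmetry, no smoothness and no relation between different values of $\epsilon$. An additional integer flux in a core is accommodated by including $\mathbf a_j$ in $Z$ and changing gauge. The flux lines themselves are the case $Z=\{\mathbf a_1,\dots,\mathbf a_N\}$, $\mathbf A^\epsilon=\mathbf A$, $V^\epsilon=0$.

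The force $\mathcal F_j^\epsilon$ is defined by (5) with $\rho>\epsilon$. For a smooth core, it is the sum of the Lorentz, potential and wall forces. We compare states $\psi^\epsilon$ and $\psi$ that have the same incident amplitude $f(k)$ in (3).

**Theorem 3.** *For each $k_*$ there are constants $K$ and $\epsilon_0$, independent of the cores, such that*
$$\int_{-\infty}^\infty|\mathcal F_j^\epsilon(t)-\mathcal F_j(t)|\,dt\le K\epsilon^{2\gamma}\|\psi\|^2 \tag{23}$$
*whenever $\epsilon<\epsilon_0$ and $f(k)=0$ for $k>k_*$. The exponent cannot be improved, even for $N=1$. For every amplitude of finite energy,*
$$\mathcal P^\epsilon(t)-\mathcal P^\epsilon(s)\to\mathcal P(t)-\mathcal P(s)\qquad(\epsilon\to0),$$
*uniformly in $s$, $t$ and the cores.*

*Proof.* We first express the force in a form that contains none of the core data. Let $\ell_j=\chi(r_j)r_je^{i\phi_j}$, which is linear for $r_j\le d$. The weak Schrödinger equation gives
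$$\frac d{dt}\int\ell_j|\psi^\epsilon|^2\,d^2r=2\int\nabla\ell_j\cdot\mathbf p\,d^2r.$$
Multiply (4) by $\partial_a\ell_j$, integrate over $r_j>\rho$ with $\epsilon<\rho<d$, and use (5). The result is
$$\mathcal F_j^\epsilon=\frac12\frac{d^2}{dt^2}\int\ell_j|\psi^\epsilon|^2\,d^2r-\int_{d\le r_j\le3d/2}T_{ab}\,\partial_a\partial_b\ell_j\,d^2r. \tag{24}$$
The same formula holds for the flux lines.

On $d/2<r_j<2d$, each of $\psi$, $\psi^\epsilon$ and their difference solves $\Pi^2u=i\partial_tu$. The interior energy estimate therefore bounds $\Pi u$, on the annulus in (24), by $u$ and $\partial_tu$ in $L^2(B)$. Writing $\mathcal N(u)^2=\sum_{l=0}^2\|\partial_t^lu\|^2_{L^2(B)}$, we obtain
$$|\mathcal F_j^\epsilon-\mathcal F_j|\le K\,\mathcal N(\psi^\epsilon-\psi)\,\big(\mathcal N(\psi^\epsilon)+\mathcal N(\psi)\big).$$

In A.3 we prove that, uniformly in the cores,
$$\|\Psi_k^\epsilon f-\Psi_kf\|_{L^2(B)}\le K\epsilon^{2\gamma}\|f\|,\qquad0<k\le k_*. \tag{25}$$
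Plancherel's theorem then gives $\int\mathcal N(\psi^\epsilon-\psi)^2dt\le K\epsilon^{4\gamma}\|\psi\|^2$, and (a) gives $\int\mathcal N(\psi)^2dt\le K\|\psi\|^2$. The Schwarz inequality yields (23).

For band-limited states, $d\mathcal P^\epsilon/dt=\sum_j\mathcal F_j^\epsilon$, as in Theorem 1. For general states, (3) is still an isometry in the presence of cores (see A.1), and $V^\epsilon\ge0$ gives $\|\Pi^\epsilon\psi^\epsilon\|^2\le\int k^2\|f(k)\|^2k\,dk$. Truncating $f$ at $k_*$ therefore changes $\mathcal P^\epsilon(t)$ by an amount that vanishes as $k_*\to\infty$, uniformly in $t$ and the cores. The last assertion now follows from (23).

For sharpness, take one line at the origin inside an impenetrable disc of radius $\epsilon/2$. Equation (13), with $\mathcal I$ given by (19), still holds: apply Plancherel's theorem to (24) and use the same large circle. The disc multiplies the $m$th eigenvalue of $S_0$ by
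$$1-\frac{2J_{\nu_m}(k\epsilon/2)}{H^{(1)}_{\nu_m}(k\epsilon/2)}=1-\frac{2\pi i\,(k\epsilon/4)^{2\nu_m}}{\Gamma(\nu_m)\Gamma(1+\nu_m)}\,(1+o(1)).$$
If $\alpha\le\frac12$, take $f_{-1}(k)=f_0(k)$ as the only nonzero components. Otherwise take $f_1(k)=f_2(k)$. The force (8) then vanishes identically, whereas the impulse from the disc is asymptotic to a nonzero multiple of $\epsilon^{2\gamma}$. ∎

Some condition on $V^\epsilon$ is needed, since cores with a zero-energy resonance can converge to other self-adjoint extensions (Tamura 2001).

## Appendix. Stationary states and estimates

### A.1. Proof of (a)–(c)

We use the standard reduction to a bounded domain, and allow cores from the outset. Let $X$ consist of the restrictions to $B$ of finite-energy functions, extended by zero on $Z$. Let $q$ be the energy form integrated over $B$.

On a circle about $\mathbf a_j$ with $\epsilon\le r_j\le2d$, the angular part of the energy gives the Hardy inequality of Laptev and Weidl (1999),
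$$\oint|\Pi u|^2ds\ge\gamma^2r_j^{-2}\oint|u|^2ds. \tag{A1}$$
Apply it on the annuli $\epsilon<r_j<2\epsilon$ and $d<r_j<2d$. The diamagnetic inequality $|\nabla|u||\le|\Pi u|$, with Poincaré's inequality on $r_j<2\epsilon$ and on $B$, then gives
$$\|u\|^2_{L^2(B)}+\epsilon^{-2}\sum_j\int_{r_j<2\epsilon}|u|^2\,d^2r\le Kq(u,u), \tag{A2}$$
with $K$ independent of $\epsilon$ and the cores. Bounded subsets of $X$ are bounded in $L^4(B)$, and locally in $H^1$ off $Z$. So $X$ embeds compactly in $L^2(B)$.

Write $H_\nu=H_\nu^{(1)}$, and let $u_m$ be the Fourier coefficients of $u$ on $r=R$. The outgoing condition is encoded in the form
$$q_k(v,u)=q(v,u)-2\pi R\sum_m\lambda_mv_m^*u_m,\qquad\lambda_m=\frac{kH'_{\nu_m}(kR)}{H_{\nu_m}(kR)}.$$
The modulus $|H_\nu(x)|$ decreases with $x$ and increases with $\nu\ge0$, and $x|H_\nu(x)|^2$ is non-increasing for $\nu\ge\frac12$ (Watson 1944, §§13.73–13.74). Thus $\mathrm{Re}\,\lambda_m\le0$, while the Wronskian gives $\mathrm{Im}\,\lambda_m>0$. Also $\lambda_m+\nu_m/R\to0$ as $|m|\to\infty$, locally uniformly for complex $k$ near the positive axis.

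It follows that $q_k$ is bounded on $X$, is continuous in $k$, and satisfies $\mathrm{Re}\,q_k\ge q$ for $k>0$. By the Lax–Milgram lemma, $q_k(v,Gg)=\langle v,g\rangle$ defines a compact operator $G(k)$ on $L^2(B)$, with $\|G\|\le K$. The regular outgoing solution with source $g$ is $Qg$, where
$$Q=(1-k^2G)^{-1}G. \tag{A3}$$

Suppose that $u=k^2Gu$. Then $\mathrm{Im}\,q_k(u,u)=0$, so $u$ and $\partial_ru$ vanish on $r=R$. By analyticity, $u$ vanishes outside the cores. For flux lines this means $u=0$. Hence $Q$ exists and is continuous for every $k>0$, and the Neumann series shows that it stays bounded as $k\to0$. For general cores, $Q$ exists except possibly when $k^2$ lies in the discrete spectrum of $q$.

Let $\zeta(r)$ be smooth, equal to 0 for $r\le R-2$ and 1 for $r\ge R-1$. Then
$$\Psi_kf=\zeta\Psi_k^0f+u,\qquad u=-Q\,[\Pi^2,\zeta]\Psi_k^0f. \tag{A4}$$
The bound $|J_\nu|\le1$ and the recurrence relations show that the source has norm at most $K(1+k)\|f\|$. This proves (a). For $f=e^{im\theta}$, the source decays faster than any power of $|m|$, so the $\xi_{j,n}$ are smooth.

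Outside $B$, we have $u=\sum u_me^{im\phi}H_{\nu_m}(kr)/H_{\nu_m}(kR)$, with rapidly decreasing $u_m$. The monotonicity properties above justify termwise passage to (2), together with its first derivatives. They give
$$((S-S_0)f)_m=2(-i)^{\nu_m}u_m/H_{\nu_m}(kR).$$
For flux lines, the map $f\mapsto(u_m)\in\ell^2$ is continuous in $k$ and uniformly bounded for $k\le k_*$. The sum $\sum_m|H_{\nu_m}(kR)|^{-1}$ converges, and decreases to zero as $k\to0$. Equation (20) with $w=\psi$ shows that $S$ is an isometry. Being a compact perturbation of $S_0$, it is unitary. This proves (b). Unitarity holds in the same way for cores.

Finally, let $g$ have compact support, enlarging $B$ if necessary, and put $u=Qg$. Green's theorem gives $\mathrm{Im}\langle g,u\rangle=\|u_{\rm out}\|^2$, while (20) gives $\|\Psi_k^\dagger g\|=2\|u_{\rm out}\|$. For $\mathrm{Im}\,k>0$, the operator $Q$ is the restriction of the resolvent to $B$. By Stone's formula, the spectral measure of $g$, away from zero and the discrete exceptional set, is
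$$\frac1\pi\,\mathrm{Im}\langle g,Qg\rangle\,d(k^2)=\frac1{2\pi}\|\Psi_k^\dagger g\|^2\,k\,dk.$$
So $g\mapsto(2\pi)^{-1/2}\Psi_k^\dagger g$ is isometric on the continuous subspace, and carries the Hamiltonian to multiplication by $k^2$.

If $f$ is orthogonal to the range of this map, so is its restriction to any interval of $k$. Then $\Psi_kf(k)=0$ almost everywhere, and $f=0$. The map is therefore onto, and its adjoint is the isometry (3). For flux lines there are no exceptional values. Nor is zero an eigenvalue, because $\Pi\psi=0$ makes $|\psi|$ constant. This proves (c).

### A.2. Proof of (10)

Let $\psi=\Psi_kf$, let $c$ be the largest of the $|c_{j,n}|$ with $n=0,1$, and write $\langle r\rangle=(1+r^2)^{1/2}$. We first bound $\psi$ in terms of $c$, and then $c$ in terms of $\psi$.

Take the Morawetz multiplier $\mu=\langle r\rangle-\log(1+\langle r\rangle)$. It satisfies $|\nabla\mu|<1$, $\mu'(\infty)=1$ and $\Delta\mu=\langle r\rangle^{-1}$, and its Hessian is at least $\frac12\langle r\rangle^{-2}$. Integrating $\partial_b(T_{ab}\partial_a\mu)=T_{ab}\partial_a\partial_b\mu$ over the punctured plane gives
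$$\int\left[2\,\partial_a\partial_b\mu\,(\Pi_a\psi)^*\Pi_b\psi-\tfrac12|\psi|^2\Delta\langle r\rangle^{-1}\right]d^2r=4k\|f\|^2-\sum_j\nabla\mu(\mathbf a_j)\cdot\mathcal F_j.$$
The boundary terms from moving $\Delta$ off $|\psi|^2$ vanish, by (2) and (7). The wave equation also gives
$$\int\langle r\rangle^{-2}|\Pi\psi|^2\,d^2r=\int\left(k^2\langle r\rangle^{-2}+\tfrac12\Delta\langle r\rangle^{-2}\right)|\psi|^2\,d^2r.$$
Now $\Delta\langle r\rangle^{-1}\le\langle r\rangle^{-2}$ and $\Delta\langle r\rangle^{-2}\ge-4\langle r\rangle^{-2}$, while $|\mathcal F_j|\le4kc^2$ by (9). Hence
$$(k^2-3)\,\|\langle r\rangle^{-1}\psi\|^2\le4k\left(\|f\|^2+Nc^2\right). \tag{A5}$$

Fix $j$. From each of the other lines, cut the plane along the ray pointing directly away from $\mathbf a_j$. The cut plane is star-shaped about $\mathbf a_j$. On it we can write $\mathbf A-\alpha_j\nabla\phi_j=\nabla\Lambda$, with $\Lambda=0$ near $\mathbf a_j$. Since $\partial_{r_j}\Lambda=O(r_j^{-2})$, the function $\Lambda$ has a limit $\Lambda_\infty(\phi_j)$ at infinity, which is piecewise smooth and independent of $k$. Define
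$$\tau_j(\theta)=\exp\left[i\Lambda_\infty(\theta+\pi)-ik\,\mathbf a_j\cdot(\cos\theta,\sin\theta)\right].$$
Van der Corput's lemma gives the second part of (10).

Let $\sigma(\phi_j)\in[0,1]$ equal 1 near the directions of the cuts. Choose it with support of measure $O(\delta)$, and with $\sigma'=O(\delta^{-1})$ and $\sigma''=O(\delta^{-2})$. The function
$$w=\left[1-(1-\chi(r_j))\,\sigma(\phi_j)\right]e^{i\Lambda}h_{j,n}$$
vanishes near the cuts and equals $h_{j,n}$ near $\mathbf a_j$. Its far field has
$$w_{\rm out}=0,\qquad w_{\rm in}=2(1-\sigma(\theta+\pi))\,U^n\tau_j.$$

The source $(\Pi^2-k^2)w$ is supported where $r_j\ge d$ and $\phi_j\in\mathrm{supp}\,\sigma$. There it is bounded by
$$K(kr_j)^{-1/2}\left(k\,\mathbf 1_{r_j\le2d}+\delta^{-2}r_j^{-2}\right).$$
Taking $\delta=k^{-1/2}$, we get $\|\langle r\rangle(\Pi^2-k^2)w\|\le Kk^{1/4}$ and $\|\sigma\|\le Kk^{-1/4}$. Equations (20) and (A5) now give
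$$|c_{j,n}-\langle U^n\tau_j,f\rangle|\le Kk^{-1/4}(\|f\|+c).$$
Maximizing over $j$ and $n$ shows that $c\le2\|f\|$ for large $k$. Substituting this back proves (10). No restriction on collinear lines was needed.

### A.3. Proof of (25)

Superscripts $\epsilon$ now distinguish the cores from the flux lines. With the appropriate kinetic momentum, put
$$[v]^2=\sum_j\int_{r_j<2\epsilon}\left(|\Pi v|^2+\epsilon^{-2}|v|^2\right)d^2r.$$

Let $u=Gg$ and $E(\rho)=\int_{r_j<\rho}|\Pi u|^2\,d^2r$. Integration by parts and (A1) give, for almost every $\rho<d$,
$$E=\mathrm{Re}\oint_{r_j=\rho}u^*\partial_{r_j}u\,ds+\mathrm{Re}\int_{r_j<\rho}u^*g\,d^2r\le\frac\rho{2\gamma}E'+\frac\rho\gamma E^{1/2}\|g\|.$$
Thus $(\rho^{-\gamma}E^{1/2})'\ge-\rho^{-\gamma}\|g\|$ wherever $E>0$. Integrate from $2\epsilon$ to $d$, use $E(d)\le K\|g\|^2$, and apply (A1) again. This gives
$$[u]\le K\epsilon^\gamma\|g\|. \tag{A6}$$

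Let $\eta$ vanish on the discs $r_j\le\epsilon$ and equal 1 outside the discs $r_j<2\epsilon$, with $|\nabla\eta|\le K/\epsilon$. For $v\in X^\epsilon$, the expressions $q_k^\epsilon(v,\eta u)$ and $q_k(\eta v,u)$ differ only by terms containing $\nabla\eta$. These terms are at most $K[v][u]$. The error $z=G^\epsilon g-\eta u$ therefore satisfies
$$|q_k^\epsilon(v,z)|\le|\langle(1-\eta)v,g\rangle|+K[v][u]\le K\epsilon^\gamma\|g\|\,[v]. \tag{A7}$$
Taking $v=z$ and using (A2) gives $[z]\le K\epsilon^\gamma\|g\|$. Together with (A6), this yields $[G^\epsilon g]\le K\epsilon^\gamma\|g\|$. The same bound holds for $G^{\epsilon\dagger}$, which is obtained by conjugating the $\lambda_m$.

We now use the Aubin–Nitsche duality argument. With $v=G^{\epsilon\dagger}z$, the left-hand side of (A7) is $\|z\|^2$, so $\|z\|\le K\epsilon^{2\gamma}\|g\|$. Also $\|(1-\eta)u\|\le K\epsilon^{1+\gamma}\|g\|$ by (A6). Hence
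$$\|G^\epsilon-G\|\le K\epsilon^{2\gamma}.$$

By A.1, the operator $(1-k^2G)^{-1}=1+k^2Q$ is uniformly bounded for $0<k\le k_*$. For small $\epsilon$, a Neumann series in (A3) shows that $Q^\epsilon$ exists on this whole range, with $\|Q^\epsilon-Q\|\le K\epsilon^{2\gamma}$. The source in (A4) does not depend on the cores, so (25) follows.

## References

Becker M, Guzzinati G, Béché A, Verbeeck J and Batelaan H 2019 *Nat. Commun.* **10** 1700

Berry M V 1999 *J. Phys. A* **32** 5627

Bogomolny E 2016 *J. Phys. A* **49** 485202 (arXiv:1508.04616)

Bollé D, Gesztesy F, Grosse H, Schweiger W and Simon B 1987 *J. Math. Phys.* **28** 1512

Christiansen T J, Datchev K and Yang M 2025 *SIAM J. Math. Anal.* **57** 6282

Hegerfeldt G C and Neumann J T 2008 *J. Phys. A* **41** 155305 (arXiv:0801.0799)

Ito H T and Tamura H 2003 *Asymptot. Anal.* **34** 199

Keating J P and Robbins J M 2001 *J. Phys. A* **34** 807 (arXiv:cond-mat/0212146)

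Laptev A and Weidl T 1999 *Oper. Theory Adv. Appl.* **108** 299

Lippmann B A 1965 *Phys. Rev. Lett.* **15** 11

Nielsen M and Hedegård P 1995 *Phys. Rev. B* **51** 7679

Olariu S and Popescu I I 1985 *Rev. Mod. Phys.* **57** 339

Paiva I L, Aharonov Y, Tollaksen J and Waegell M 2020 arXiv:2001.10172

Shelankov A 1998 *Europhys. Lett.* **43** 623

Shelankov A 2000 *Phys. Rev. B* **62** 3196 (arXiv:cond-mat/0002417)

Tamura H 2001 *Rev. Math. Phys.* **13** 465

Watson G N 1944 *A Treatise on the Theory of Bessel Functions* 2nd edn (Cambridge: Cambridge University Press)

Yang M and Zhang J 2026 arXiv:2605.24361
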